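\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\begin{document}

\title{Transparent Connections on the Flat Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, in every rank, the unitary connections on a flat two-torus that have trivial holonomy along all closed geodesics. They are exactly the connections obtained from the trivial one by finitely many B\"acklund transformations with parameters in the unit disc.
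\end{abstract}

\section{Introduction}

A connection is determined up to gauge by its holonomy around all loops. In geometric inverse problems far fewer loops are available, typically only the closed geodesics of a Riemannian manifold. Along such a geodesic $\gamma$ one solves the equation of parallel transport
\begin{equation}
\dot{y}+A(\dot{\gamma})y=0, \label{transport}
\end{equation}
and the first task is to find the connections $d+A$ for which every solution returns to its initial value. These connections are called transparent. They form the non-abelian counterpart of the kernel of the X-ray transform on one-forms.

On closed surfaces the problem has been studied in two settings. For the round sphere and projective plane, Mason classified the transparent connections by a twistor correspondence; see the account in \cite{pat1}, and \cite{mason} for the method. For negatively curved surfaces Paternain \cite{pat1} showed that (\ref{transport}) is solved by a smooth frame on the unit tangent bundle, and that this frame is a polynomial in the velocity. He deduced that the trivial connection is isolated among transparent ones, and he attached a transparent $SU(2)$-connection to every meromorphic function. In \cite{pat2} he proved that all transparent $SU(2)$-connections on such surfaces are built from B\"acklund transformations. For a survey see \cite{pat3}. Higher dimensional manifolds with hyperbolic geodesic flow are treated by Guillarmou, Paternain, Salo and Uhlmann \cite{gpsu} and by Ceki\'c and Lefeuvre \cite{cl}. Transparent connections on the Euclidean plane go back to Ward \cite{ward} and Novikov \cite{novikov}.

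The case of zero curvature, the flat torus, has to our knowledge remained open. The methods for the other two cases do not reach it. The geodesic flow is not periodic, so there is no manifold of closed geodesics on which to base a twistor construction. It is not hyperbolic either, so the theorem of Liv\v{s}ic \cite{livsic}, which produces the frame in negative curvature, is unavailable. The hypothesis concerns a countable set of directions and gives no evident relation between them. Finally, the energy estimate that makes the frame a polynomial requires negative curvature.

This paper solves the problem for smooth unitary connections of any rank on any flat two-torus. We prove that a transparent connection has a smooth frame on the unit tangent bundle that solves (\ref{transport}), so that the conclusion of the Liv\v{s}ic theorem holds after all. The frame can be chosen rational in the velocity. In general it cannot be chosen polynomial: its poles are invariants of the connection, and they can lie anywhere off the real directions. Removing the poles one at a time expresses the connection through finitely many B\"acklund transformations of the trivial one. As an application we show that on every closed flat manifold, of any dimension, a transparent connection with small curvature is trivial.

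Several of the ingredients have precedents. Complexifying the velocity is standard for non-abelian ray transforms \cite{novikov,bp}. The B\"acklund transformations and the factorisation of a rational frame follow Uhlenbeck \cite{uhl}, Ward \cite{ward}, Dai and Terng \cite{dt} and Paternain \cite{pat2}. The long averages of the curvature that we use are analogous to the degree of a quasi-periodic cocycle, and our changes of lattice basis to its renormalisation; see Fr\k{a}czek \cite{fraczek} and Krikorian \cite{krik}. The new part of the argument is the passage from the closed geodesics to the rational frame.

\section{Background: Connections and holomorphic bundles on a torus}

In this section we fix notation and recall the standard facts that will be needed. Let $T=\C/\Lambda$ be a flat torus with coordinate $z$. Rescaling does not change the geodesics, so we assume that $T$ has area one. We write $\xi\wedge\eta=\operatorname{Im}(\bar\xi\eta)$, and by a basis of $\Lambda$ we always mean a basis $(\lambda,\mu)$ with $\lambda\wedge\mu=1$. Every primitive $\lambda\in\Lambda$ belongs to such a basis.

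Let $E\rightarrow T$ be a Hermitian vector bundle of rank $n$ with a smooth unitary connection $\nabla$. Its curvature has the form $F(\xi,\eta)=(\xi\wedge\eta)f$ for a section $f$ of $\operatorname{End}E$. A frame is a smooth family of isomorphisms $\C^n\rightarrow E_x$, $x\in T$. We call $\nabla$ trivial if it has a parallel unitary frame. Pointwise norms $|\cdot|$ are operator norms, while $L^2$ norms $\|\cdot\|_2$ are formed with the Hilbert--Schmidt inner product.

For $\xi\in\C$ let $P_\xi(x):E_x\rightarrow E_{x+\xi}$ be parallel transport along the segment $x+[0,1]\xi$.

\begin{definition}
The connection $\nabla$ is transparent if $P_\lambda(x)$ is the identity for all $x\in T$ and $\lambda\in\Lambda$.
\end{definition}

The holonomy around a triangle differs from the identity by at most its area times $\|f\|_\infty$. Hence
\begin{equation}
|P_{\xi+\eta}(x)-P_\eta(x+\xi)P_\xi(x)|\leq\tfrac12\|f\|_\infty|\xi\wedge\eta|. \label{stokes}
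\end{equation}

For $\zeta\in\C$ we put
\[
V_\zeta=\partial_{\bar z}+\zeta\partial_z,\qquad L_\zeta=\nabla_{\bar z}+\zeta\nabla_z .
\]
If $v\in\C$ is a unit vector, then $\nabla_v=v\nabla_z+\bar v\nabla_{\bar z}$, so $L_{v^2}=v\nabla_v$. The unit circle therefore parametrises the real directions. If $\zeta$ lies in the open unit disc $\D$, then $V_\zeta$ is the Cauchy--Riemann operator of the complex structure on $T$ with coordinate $w_\zeta(z)=z-\zeta\bar z$. In this case $L_\zeta$ is elliptic and makes $E$ a holomorphic bundle over that elliptic curve. We denote this bundle by $E_\zeta$.

We use two facts about holomorphic bundles on a compact Riemann surface (see e.g. \cite{kob}). First, the image of a holomorphic bundle map of generic rank $k$ lies in a holomorphic subbundle of rank $k$. Second, curvature decreases on passing to holomorphic subbundles. In particular, a holomorphic line subbundle $\ell\subseteq E_\zeta$ satisfies
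\begin{equation}
2\pi\deg\ell\leq\int_T|f| . \label{chernweil}
\end{equation}

We also need the analytic Fredholm theorem \cite[Appendix C]{dz}.

\begin{theorem}\label{fredholm}
A holomorphic family of Fredholm operators on a connected open subset of $\C$ that is invertible at one point has a meromorphic inverse.
\end{theorem}

\section{B\"acklund transformations}

We begin with the construction that will turn out to give every transparent connection. Let $\zeta_0\in\D$, and let $S$ be a holomorphic subbundle of $E_{\zeta_0}$; we allow $S=0$ and $S=E$. Let $\Pi$ be the orthogonal projection onto $S$, let $\Pi^\perp=I-\Pi$, and put
\begin{equation}
b(\zeta)=\frac{\zeta-\zeta_0}{1-\bar\zeta_0\zeta},\qquad g(\zeta)=\Pi+b(\zeta)\Pi^\perp . \label{factor}
\end{equation}
The composition of operators $B=\Pi^\perp\circ\nabla_z\circ\Pi$ is a bundle map.

\begin{definition}
The B\"acklund transform of $\nabla$ along $S$, with parameter $\zeta_0$, is the unitary connection
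\[
\nabla'=\nabla+\big((1+\zeta_0)\,d\bar z-(1+\bar\zeta_0)\,dz\big)(B+B^*).
\]
\end{definition}

We mark the objects belonging to $\nabla'$ with a prime.

\begin{lemma}\label{backlund}
We have $L'_\zeta=g(\zeta)^{-1}\circ L_\zeta\circ g(\zeta)$. Moreover:
\begin{enumerate}
\item $\nabla'$ is transparent if and only if $\nabla$ is.
\item $E'_\zeta$ is isomorphic to $E_\zeta$ for $\zeta\in\D\setminus\{\zeta_0\}$.
\item $S^\perp$ is a holomorphic subbundle of $E'_{\zeta_0}$, and the transform of $\nabla'$ along $S^\perp$ with parameter $\zeta_0$ is $\nabla$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L_{\zeta_0}$ preserves the sections of $S$, we have $\Pi^\perp\nabla_{\bar z}\Pi=-\zeta_0B$. The formal adjoint of $\nabla_z$ is $-\nabla_{\bar z}$. The off-diagonal parts of $L_\zeta$ are therefore
\[
\Pi^\perp L_\zeta\Pi=(\zeta-\zeta_0)B,\qquad \Pi L_\zeta\Pi^\perp=-(1-\bar\zeta_0\zeta)B^* .
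\]
Conjugation by $g(\zeta)$ leaves the diagonal parts alone and changes these two into $(1-\bar\zeta_0\zeta)B$ and $-(\zeta-\zeta_0)B^*$. It thus adds $\big((1+\zeta_0)-\zeta(1+\bar\zeta_0)\big)(B+B^*)$ to $L_\zeta$, which is the stated identity.

For a unit vector $v$ the unitary automorphism $g(v^2)$ intertwines $\nabla'_v$ and $\nabla_v$, which gives the first claim. The second holds because $g(\zeta)$ is invertible for $\zeta\neq\zeta_0$ in $\D$. For the third, note that $\Pi L'_{\zeta_0}\Pi^\perp=0$ and that $g(\zeta)(\Pi^\perp+b(\zeta)\Pi)=b(\zeta)I$ commutes with $L_\zeta$.
\end{proof}

\begin{example}\label{soliton}
Suppose that $n\geq2$ and that $E_{\zeta_0}$ is holomorphically trivial, as it is for the trivial connection. Let $\wp$ be the Weierstrass function of the lattice $w_{\zeta_0}(\Lambda)$. In a holomorphic frame, the map $[1:\wp\circ w_{\zeta_0}:0:\cdots:0]$ defines a line subbundle $S$ of degree $-2$. Then $S^\perp$ is a holomorphic subbundle of $E'_{\zeta_0}$ of degree $2$. A trivial bundle has no subbundle of positive degree, so $E'_{\zeta_0}$ is not trivial.
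\end{example}

\section{Transparent connections on the torus}

\subsection{Introduction and motivation}

For a real direction the operator $L_\zeta$ is a transport operator, and inverting it leads to small divisors. For $\zeta\in\D$ it is elliptic, but the ellipticity degenerates as $\zeta$ approaches the circle. The degeneration can be removed by changing the basis of $\Lambda$ as $\zeta$ moves, at the price of using long closed geodesics as coordinate lines. We show that transparency makes the connection almost trivial in these coordinates. Consequently, near the circle $L_\zeta$ is conjugate to $V_\zeta+N(\zeta)$, where $N(\zeta)$ is a small constant matrix. This matrix is holomorphic in $\zeta$ and tends to zero at the circle, so it vanishes. The conjugating frame becomes unitary at the circle, so it extends across it by reflection. No small divisor is ever estimated.

The section is organised as follows. We first state the classification and the proposition on which it rests. We then study the curvature along long geodesics, and give the proofs in subsections \ref{sec-normal}, \ref{sec-rational} and \ref{sec-last}.

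\subsection{Rational frames and the classification}

\begin{definition}
A rational frame for $\nabla$ is a function
\[
u(x,\zeta)=\frac{1}{q(\zeta)}\sum_{k=0}^m u_k(x)\zeta^k ,
\]
where the $u_k$ are smooth sections of $\operatorname{Hom}(\C^n,E)$ and $q$ is a scalar polynomial without zeros on the unit circle, such that $u(x,\zeta)$ is unitary for $|\zeta|=1$ and $L_\zeta u(\cdot,\zeta)=0$ whenever $q(\zeta)\neq0$.
\end{definition}

\begin{definition}
The singular set $\Sigma(\nabla)$ is the set of $\zeta\in\D$ for which the holomorphic bundle $E_\zeta$ is not trivial.
\end{definition}

The main results of the paper are the following two theorems.

\begin{theorem}\label{main}
For a smooth unitary connection $\nabla$ on a flat two-torus the following are equivalent.
\begin{enumerate}
\item $\nabla$ is transparent.
\item There are unitary frames $u(\cdot,v)$, depending smoothly on the unit vector $v$, such that $\nabla_vu(\cdot,v)=0$.
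\item $\nabla$ has a rational frame.
\item $\nabla$ is obtained from a trivial connection by finitely many B\"acklund transformations.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{singular}
Let $\nabla$ be transparent.
\begin{enumerate}
\item The set $\Sigma(\nabla)$ is finite, and the parameters of the B\"acklund transformations can be taken in $\Sigma(\nabla)$. In particular, $\nabla$ is trivial if and only if $\Sigma(\nabla)$ is empty.
\item The frames in part 2 of Theorem \ref{main} can be chosen polynomial in $v$ and $\bar v$ if and only if $\Sigma(\nabla)\subseteq\{0\}$.
\item If $\nabla$ is not trivial, then $\int_T|f|\geq2\pi$.
\end{enumerate}
In each rank $n\geq2$, every finite subset of $\D$ is the singular set of a transparent connection.
\end{theorem}

To state the key estimate, fix a point $x_0\in T$ and a unitary map $\iota:\C^n\rightarrow E_{x_0}$. The characters of $T$ are eigenfunctions of $V_\zeta$. Let $\gamma(\zeta)$ be the smallest modulus of an eigenvalue belonging to a non-constant character. By ellipticity, $\gamma$ is positive and continuous on $\D$. It is also bounded, since the eigenvalue of any fixed character is an affine function of $\zeta$.

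\begin{proposition}\label{normal}
Let $\nabla$ be transparent and $\delta>0$. For every $\zeta\in\D$ sufficiently close to the unit circle there are a frame $u$ and a constant matrix $N$ such that
\begin{equation}
L_\zeta u=uN,\qquad u(x_0)=\iota, \label{normalform}
\end{equation}
and
\[
\|u^*u-I\|_\infty\leq\delta,\qquad |N|\leq\delta\gamma(\zeta).
\]
\end{proposition}

\subsection{The curvature along long geodesics}

In this subsection and the next two, $\nabla$ is transparent. A basis $(\lambda,\mu)$ of $\Lambda$ gives area preserving coordinates $(s,t)\in(\R/\Z)^2$ on $T$ by $z=s\lambda+t\mu$. For a function $h$ on $T$ we write
\[
\langle h\rangle(t)=\int_0^1h(s,t)\,ds .
\]

\begin{lemma}\label{gauge}
For every basis $(\lambda,\mu)$ there are a unitary frame $e$ and a smooth matrix function $a$ such that
\[
\nabla_se=0,\qquad \nabla_te=ea,\qquad \langle a\rangle=0 .
\]
In this frame $e^{-1}fe=\partial_sa$.
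\end{lemma}

\begin{proof}
Transport a unitary basis of $E_0$ around the circle $s=0$, and from there around each circle $t=\text{const}$. All these circles are closed geodesics, so we obtain a smooth unitary frame $e$ on $T$ with $\nabla_se=0$. Define $a$ by $\nabla_te=ea$.

For an integer $j$, parallel transport along the closed geodesic $t\mapsto(jt,t)$ is given by the solution of
\[
h_j'(t)+a(jt,t)h_j(t)=0,\qquad h_j(0)=I .
\]
By transparency $h_j(1)=I$. The $h_j$ are uniformly Lipschitz, and $a(jt,t)$ converges weakly to $\langle a\rangle(t)$ as $j\rightarrow\infty$. Hence $h_j$ converges uniformly on $[0,1]$ to the solution of $h'+\langle a\rangle h=0$, $h(0)=I$. Thus $h(1)=I$, and $h$ is a smooth periodic unitary function of $t$. Replacing $e$ by $eh$ replaces $a$ by $h^{-1}(a-\langle a\rangle)h$, which has the required property. The last assertion is the formula for the curvature.
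\end{proof}

\begin{corollary}\label{det}
The connection induced on $\det E$ is trivial.
\end{corollary}

\begin{proof}
By Lemma \ref{gauge} the function $\operatorname{tr}f$ has integral zero over every closed geodesic. Each character of $T$ is constant along some family of parallel closed geodesics, so all Fourier coefficients of $\operatorname{tr}f$ vanish. The connection on $\det E$ is therefore flat, and its holonomy is trivial by transparency.
\end{proof}

For $\xi\in\C$ define a unitary operator $U_\xi$ on $L^2(T,\operatorname{End}E)$ by
\[
(U_\xi h)(x)=P_\xi(x)^{-1}h(x+\xi)P_\xi(x).
\]
The map $\xi\mapsto U_\xi$ is strongly continuous, and on each line through the origin it is a one-parameter group. By (\ref{stokes}),
\begin{equation}
\|U_{\xi+\eta}-U_\eta U_\xi\|\leq\|f\|_\infty|\xi\wedge\eta| . \label{almostgroup}
\end{equation}
In the frame of Lemma \ref{gauge} the operator $U_{\sigma\lambda}$ is translation by $\sigma$ in the variable $s$. It follows that
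\begin{equation}
\int_0^1U_{\sigma\lambda}f\,d\sigma=0\qquad\text{for every primitive }\lambda\in\Lambda . \label{zeromean}
\end{equation}
The next lemma extends this information from closed geodesics to all long segments.

\begin{lemma}\label{average}
As $R\rightarrow\infty$,
\[
\omega(R):=\sup_{|\xi|\geq R}\Big\|\int_0^1U_{\sigma\xi}f\,d\sigma\Big\|_2\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
\underline{Step 1}: Fix a unit vector $v$, and let $h$ be the orthogonal projection of $f$ onto the vectors fixed by the group $(U_{tv})_{t\in\R}$. We show that $h=0$.

Apply Minkowski's theorem to the centred rectangle with half-sides $j$ along $v$ and $1/j$ across it. We obtain a primitive $\lambda_j=\xi_j+\eta_j\in\Lambda$ with
\[
\xi_j\in\R v,\qquad |\eta_j|\leq1/j,\qquad |\xi_j\wedge\eta_j|\leq1 .
\]
Let $m$ be a positive integer and $\sigma\in[0,1]$. We have $U_{\sigma\lambda_j}=(U_{\sigma\lambda_j/m})^m$ and $U_{\sigma\xi_j/m}h=h$. Hence (\ref{almostgroup}) gives
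\begin{align*}
\|U_{\sigma\lambda_j}h-h\|_2&\leq m\|U_{\sigma\lambda_j/m}h-h\|_2\\
&\leq m\|U_{\sigma\eta_j/m}h-h\|_2+\frac1m\|f\|_\infty\|h\|_2 .
\end{align*}
For fixed $m$ the first term on the right tends to zero as $j\rightarrow\infty$, uniformly in $\sigma$. As $m$ is arbitrary, $U_{\sigma\lambda_j}h\rightarrow h$ uniformly in $\sigma\in[0,1]$. Using (\ref{zeromean}) and unitarity we conclude that
\[
\|h\|_2^2=(f,h)=\int_0^1\big(U_{\sigma\lambda_j}f,\,U_{\sigma\lambda_j}h-h\big)\,d\sigma\longrightarrow0 .
\]

\underline{Step 2}: Let $\delta>0$. By Step 1 and the mean ergodic theorem, for each $v$ there is $R_v>0$ such that
\[
\Big\|\frac1{R_v}\int_0^{R_v}U_{tv'}f\,dt\Big\|_2<\delta
\]
for $v'=v$. By continuity the same holds for $v'$ in a neighbourhood of $v$. For such $v'$, cut $[0,R]$ into intervals of length $R_v$ and a shorter remainder. This shows that the average over $[0,R]$ has norm at most $\delta+R_v\|f\|_2/R$. Finitely many of the neighbourhoods cover the circle, so $\limsup\omega(R)\leq\delta$.
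\end{proof}

\begin{corollary}\label{small-a}
The function $a$ of Lemma \ref{gauge} satisfies $\|a\|_\infty\leq\|f\|_\infty$, and $\|a\|_2\rightarrow0$ as $|\lambda|\rightarrow\infty$, whatever the choice of $\mu$.
\end{corollary}

\begin{proof}
Since $\langle a\rangle=0$,
\[
a(s,t)=-\int_0^1\int_0^\sigma\partial_sa(s+\sigma',t)\,d\sigma'\,d\sigma .
\]
The first bound follows at once. We also get $\|a\|_2\leq\int_0^1\sigma\,\omega(\sigma|\lambda|)\,d\sigma$, which tends to zero by Lemma \ref{average} and the bound $\omega\leq\|f\|_2$.
\end{proof}

\subsection{Proof of Proposition \ref{normal}}\label{sec-normal}

For $\zeta\in\D$ and a basis $(\lambda,\mu)$ put $\tau=w_\zeta(\mu)/w_\zeta(\lambda)$ and $y=\operatorname{Im}\tau$. The real linear map $w_\zeta$ has determinant $1-|\zeta|^2$, so
\begin{equation}
|w_\zeta(\lambda)|^2\,y=1-|\zeta|^2 . \label{height}
\end{equation}
In particular $y>0$. As $V_\zeta$ annihilates $w_\zeta=w_\zeta(\lambda)(s+\tau t)$, there is a number $c\neq0$ with
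\[
V_\zeta=c\,(\partial_t-\tau\partial_s).
\]
Its eigenvalues are $2\pi ic(l-\tau k)$ with $k,l\in\Z$. Therefore
\begin{equation}
\gamma(\zeta)\geq2\pi|c|\min(1,y). \label{gap}
\end{equation}
We first choose the basis.

\begin{lemma}\label{basis}
Let $\zeta_j\in\D$ with $|\zeta_j|\rightarrow1$. After passing to a subsequence there are bases $(\lambda_j,\mu_j)$ for which one of the following holds:
\begin{enumerate}
\item[(A)] $y_j\rightarrow\infty$;
\item[(B)] $\tau_j$ converges in the open upper half plane and $|\lambda_j|\rightarrow\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the bases so that $\tau_j$ lies in the standard fundamental domain of $SL_2(\Z)$. If $y_j$ is unbounded we obtain (A). Otherwise we may assume that $\tau_j$ converges in the upper half plane. By (\ref{height}), both $w_{\zeta_j}(\lambda_j)$ and $w_{\zeta_j}(\mu_j)$ then tend to zero. But
\[
|w_\zeta(\lambda)\bar\mu-w_\zeta(\mu)\bar\lambda|=|\lambda\bar\mu-\mu\bar\lambda|=2
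\]
for every basis, so $\max(|\lambda_j|,|\mu_j|)\rightarrow\infty$. If necessary we pass to a subsequence and replace $(\lambda_j,\mu_j)$ by $(\mu_j,-\lambda_j)$, which replaces $\tau_j$ by $-1/\tau_j$.
\end{proof}

We next invert $\partial_t-\tau\partial_s$ on the functions with $\langle h\rangle=0$. On the cylinder $(\R/\Z)\times\R$ let
\[
K(s,t)=\frac1{1-e^{2\pi i(s+\tau t)}}-\mathbf 1_{\{t>0\}}
=\begin{cases}\ \ \sum_{k\geq1}e^{2\pi ik(s+\tau t)}, & t>0,\\[2pt] -\sum_{k\leq-1}e^{2\pi ik(s+\tau t)}, & t<0.\end{cases}
\]
This kernel has a singularity of order $|s+\tau t|^{-1}$ at the origin and decays exponentially as $|t|\rightarrow\infty$. The substitution $(s,t)\mapsto(s+t\operatorname{Re}\tau,\,yt)$ gives $\|K\|_{L^1}=C_0/y$ with an absolute constant $C_0$.

Let $h$ be a bounded function on $T$, regarded as a periodic function on the cylinder. The convolution $K*h$ is a continuous function on $T$. Every non-zero Fourier mode of $K$ in $s$ jumps by one at $t=0$, and its zero mode vanishes. Hence, in the sense of distributions,
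\begin{equation}
(\partial_t-\tau\partial_s)(K*h)=h-\langle h\rangle,\qquad\langle K*h\rangle=0 . \label{green}
\end{equation}

\begin{proof}[Proof of Proposition \ref{normal}]
It suffices to show that every sequence $\zeta_j\in\D$ with $|\zeta_j|\rightarrow1$ has a subsequence along which (\ref{normalform}) can be solved with $\|u^*u-I\|_\infty\rightarrow0$ and $|N|/\gamma(\zeta_j)\rightarrow0$. Take the subsequence and bases of Lemma \ref{basis}, and let $e$ and $a$ be given by Lemma \ref{gauge}. We drop the index $j$. In both cases $y$ is bounded below, so $\|K\|_{L^1}$ is bounded. The implied constants below do not depend on $j$.

\underline{Step 1}: We claim that
\[
\varepsilon:=\big\||K|*|a|\big\|_\infty\longrightarrow0 .
\]
In case (A) we have $\varepsilon\leq C_0\|f\|_\infty/y$. In case (B) the periodised kernels $\sum_{l\in\Z}|K(s,t+l)|$ are bounded in $L^{4/3}(T)$. H\"older's inequality then gives
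\[
\varepsilon=O(\|a\|_{L^4})=O\big(\|a\|_\infty^{1/2}\|a\|_2^{1/2}\big),
\]
and the claim follows from Corollary \ref{small-a}.

\underline{Step 2}: We solve
\begin{equation}
(\partial_t-\tau\partial_s)Y+aY=YN_0 \label{model}
\end{equation}
for a matrix function $Y$ and a constant matrix $N_0$. We look for $Y$ in the form $I+p(t)+r(s,t)$, where $p$ and $r$ are continuous, $\int_0^1p=0$ and $\langle r\rangle=0$. For a function $h$ of $t$, let $Jh$ be the primitive of $h-\int_0^1h$ that has mean zero, so that $\|Jh\|_\infty\leq\|h\|_\infty$. Put $N_0=\int_Tar$ and consider the system
\begin{equation}
p=J\big(pN_0-\langle ar\rangle\big),\qquad r=K*\big(rN_0-a(I+p+r)\big). \label{fixed}
\end{equation}

Let $\kappa=1+\|f\|_\infty$. On the set
\[
\|p\|_\infty\leq4\kappa\varepsilon,\qquad\|r\|_\infty\leq2\varepsilon
\]
we have $|N_0|\leq2\kappa\varepsilon$. The two right hand sides of (\ref{fixed}) are then bounded by $2\kappa\varepsilon+O(\varepsilon^2)$ and $\varepsilon+O(\varepsilon^2)$ respectively, and they satisfy the two mean value conditions. So they map this set to itself when $\varepsilon$ is small.

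On the same set, the first right hand side has Lipschitz constant $O(\varepsilon)$ in $p$ and $\kappa+O(\varepsilon)$ in $r$. The second has Lipschitz constant $O(\varepsilon)$ in both variables. For small $\varepsilon$ the map is therefore a contraction in the norm $\|p\|_\infty+4\kappa\|r\|_\infty$, and (\ref{fixed}) has a solution.

Since $\langle a\rangle=0$ we have $\langle aY\rangle=\langle ar\rangle$. By (\ref{green}) and the definition of $N_0$,
\[
p'=(I+p)N_0-\langle ar\rangle,\qquad(\partial_t-\tau\partial_s)r=rN_0-aY+\langle ar\rangle .
\]
The sum of these equations is (\ref{model}). By elliptic regularity $Y$ is smooth, and by construction $\|Y-I\|_\infty+|N_0|=O(\varepsilon)$.

\underline{Step 3}: Equation (\ref{model}) says that $L_\zeta(eY)=c\,eYN_0$. Put
\[
Q=Y(x_0)^{-1}e(x_0)^{-1}\iota,\qquad u=eYQ,\qquad N=c\,Q^{-1}N_0Q .
\]
Then (\ref{normalform}) holds. The matrix $Q$ is within $O(\varepsilon)$ of a unitary matrix, so $u^*u=I+O(\varepsilon)$. Finally $|N|=O(|c|\varepsilon)$, which is $O(\varepsilon\gamma(\zeta))$ by (\ref{gap}).
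\end{proof}

\subsection{Construction of the rational frame}\label{sec-rational}

The solutions of Proposition \ref{normal} were found in coordinates that jump with $\zeta$. The following lemma shows that they nevertheless fit together. We write $H^k$ for the $L^2$ Sobolev spaces on $T$, and recall that $H^2$ embeds in the continuous functions.

\begin{lemma}\label{holomorphic}
For each $\zeta\in\D$ there is at most one pair $(u,N)$, with $u$ a frame, that satisfies (\ref{normalform}) and $|N|<\gamma(\zeta)/2$. The set of $\zeta$ for which such a pair exists is open. On this set the pair is a holomorphic function of $\zeta$, with $u$ taking values in $H^2$.
\end{lemma}

\begin{proof}
If $(u,N)$ and $(\tilde u,\tilde N)$ are two such pairs, then $h=u^{-1}\tilde u$ satisfies
\[
V_\zeta h=h\tilde N-Nh .
\]
Since $|N|+|\tilde N|<\gamma(\zeta)$, all non-constant Fourier modes of $h$ vanish. Hence $h=h(x_0)=I$ and $N=\tilde N$.

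Now consider the holomorphic map
\[
(\zeta,u,N)\longmapsto\big(L_\zeta u-uN,\ u(x_0)-\iota\big),
\]
defined for $u\in H^2$ and with first component in $H^1$. At a pair as in the statement, its derivative with respect to $(u,N)$ in the direction $(uh,\dot N)$ is
\[
\big(u\,(V_\zeta h+[N,h]-\dot N),\ \iota h(x_0)\big).
\]
This derivative is an isomorphism. Indeed, $2|N|<\gamma(\zeta)$ and $V_\zeta$ is elliptic, so the first component determines the non-constant modes of $h$ with a gain of one derivative. The second component then determines the constant mode of $h$, and the constant mode of the first component determines $\dot N$.

The implicit function theorem gives a holomorphic family of solutions for nearby $\zeta$. They are smooth by ellipticity. They are frames with $|N|<\gamma(\zeta)/2$ by continuity, so the uniqueness statement applies to them.
\end{proof}

By Corollary \ref{det} we may identify $\det E$ with the trivial line bundle and its trivial connection, in such a way that $\det\iota=1$.

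\begin{proposition}\label{rational}
A transparent connection has a rational frame $u$ with $u(x_0,\zeta)=\iota$ and $\det u=1$. Its poles in $\D$ are exactly the points of $\Sigma(\nabla)$. At each of them $E_\zeta$ has a non-zero holomorphic section that vanishes at $x_0$.
\end{proposition}

\begin{proof}
\underline{Step 1}: By Proposition \ref{normal} with $\delta=1/4$ and Lemma \ref{holomorphic}, there is a holomorphic solution $(u(\zeta),N(\zeta))$ of (\ref{normalform}) on an annulus $\rho_0<|\zeta|<1$. By uniqueness it obeys the bounds of Proposition \ref{normal} for every $\delta$, once $\zeta$ is close enough to the circle. As $\gamma$ is bounded,
\begin{equation}
N(\zeta)\rightarrow0\quad\text{and}\quad\|u(\zeta)^*u(\zeta)-I\|_\infty\rightarrow0\qquad\text{uniformly as }|\zeta|\rightarrow1 . \label{boundary}
\end{equation}
Computing the Laurent coefficients of $N$ on circles of radius tending to one, we find that they all vanish. Thus $N=0$ and $L_\zeta u(\zeta)=0$ on the annulus. It follows that $V_\zeta\det u=0$, so $\det u$ is constant on $T$ and equal to one.

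\underline{Step 2}: We continue $u$ to the disc. The operators
\[
M_\zeta:H^2(E)\rightarrow H^1(E)\oplus E_{x_0},\qquad M_\zeta\varphi=(L_\zeta\varphi,\varphi(x_0)),
\]
form a holomorphic Fredholm family on $\D$. Fix $\zeta_1$ in the annulus. The kernel of $L_{\zeta_1}$ consists of the constant combinations of the columns of $u(\zeta_1)$, so $M_{\zeta_1}$ is injective. Let $W$ be a finite dimensional complement to its range.

The family $(\varphi,\psi)\mapsto M_\zeta\varphi+\psi$ on $H^2(E)\oplus W$ is invertible at $\zeta_1$. By Theorem \ref{fredholm} its inverse is meromorphic on $\D$. Near $\zeta_1$ this inverse sends $(0,\iota\xi)$, for $\xi\in\C^n$, to $(u(\zeta)\xi,0)$. Hence $u$ extends meromorphically to $\D$. It has no poles in the annulus, and therefore only finitely many in all. The identities $L_\zeta u=0$, $u(x_0)=\iota$ and $\det u=1$ persist. By the last of them $u^{-1}$ is the adjugate of $u$, so it is meromorphic and its poles are among those of $u$.

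\underline{Step 3}: We reflect in the circle. For $1<|\zeta|\leq\infty$ put
\[
\tilde u(\zeta)=\big(u(1/\bar\zeta)^*\big)^{-1}.
\]
We regard $u$ and $\tilde u$ as meromorphic functions with values in the Banach space of continuous sections of $\operatorname{Hom}(\C^n,E)$. Let $\sum c_k\zeta^k$ and $\sum\tilde c_k\zeta^k$ be their Laurent series on $\rho_0<|\zeta|<1$ and $1<|\zeta|<1/\rho_0$. For $|\alpha|=1$ and $\rho_0<\rho<1$ we have
\[
\tilde u(\alpha/\rho)=u(\rho\alpha)\big(u(\rho\alpha)^*u(\rho\alpha)\big)^{-1}.
\]
By (\ref{boundary}), $\tilde u(\alpha/\rho)-u(\rho\alpha)\rightarrow0$ uniformly in $\alpha$ as $\rho\rightarrow1$. Taking Fourier coefficients in $\alpha$ gives $\rho^{-k}\tilde c_k-\rho^kc_k\rightarrow0$, that is, $\tilde c_k=c_k$.

The common series converges on both annuli, and hence on the circle between them. So $u$ extends to a meromorphic function on the Riemann sphere that has no poles on the circle. It is unitary there by (\ref{boundary}).

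Clearing the finitely many poles, we may write $u=q(\zeta)^{-1}\sum_{k\leq m}u_k\zeta^k$, where $q$ has no zeros on the circle. By interpolation each $u_k$ is a linear combination of values of $u$ at $m+1$ points of the annulus, so it is smooth. The equation $L_\zeta u=0$ holds identically in $\zeta$. Thus $u$ is a rational frame.

\underline{Step 4}: If $\zeta_0\in\D$ is not a pole, then $u(\zeta_0)$ has determinant one and is a holomorphic frame of $E_{\zeta_0}$. If $\zeta_0$ is a pole, the leading Laurent coefficient of $u$ at $\zeta_0$ is non-zero and is annihilated by $L_{\zeta_0}$. It vanishes at $x_0$, because $u(x_0,\zeta)$ has no pole. One of its columns is then a non-zero holomorphic section with a zero, and a trivial bundle has no such section.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{singular}}\label{sec-last}

It remains to factorise the rational frame.

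\begin{lemma}\label{factorise}
Let $\nabla$ be transparent and let $u$ be a rational frame without poles in $\D$. Then $\det u$ is a function of $\zeta$ alone, and $\nabla$ is obtained from a trivial connection by finitely many B\"acklund transformations whose parameters are zeros of $\det u$.
\end{lemma}

\begin{proof}
The first assertion follows from $V_\zeta\det u=0$. The function $\det u$ is rational and has modulus one on the circle. We use induction on the number of its zeros in $\D$, counted with multiplicity.

Suppose there are none. Then $u^{-1}$ is holomorphic on the closed disc. The identity $u(\zeta)=(u(1/\bar\zeta)^*)^{-1}$ holds on the circle, and hence everywhere. It shows that $u$ has no poles on the Riemann sphere, so $u$ does not depend on $\zeta$. The equation $L_\zeta u=0$ now gives $\nabla_zu=\nabla_{\bar z}u=0$, and $\nabla$ is trivial.

Otherwise let $\zeta_0\in\D$ be a zero. Then $u(\zeta_0)$ is a holomorphic map from the trivial bundle to $E_{\zeta_0}$, of generic rank $k<n$. Let $S$ be a holomorphic subbundle of rank $k$ that contains its image. Let $\nabla'$ be the B\"acklund transform along $S$, and in the notation of (\ref{factor}) put
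\[
u'=g^{-1}u=\Pi u+b^{-1}\Pi^\perp u .
\]
By Lemma \ref{backlund}, $\nabla'$ is transparent and $u'$ is a rational frame for it. Since $\Pi^\perp u(\zeta_0)=0$, this frame has no poles in $\D$. The two connections agree on $\det E$, because $B+B^*$ is traceless, and $\det u'=b^{k-n}\det u$ has fewer zeros than $\det u$. The induction hypothesis applies to $\nabla'$. By the last part of Lemma \ref{backlund}, $\nabla$ is a B\"acklund transform of $\nabla'$ with parameter $\zeta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement 1 implies 3 by Proposition \ref{rational}. Statement 3 implies 2, on putting $\zeta=v^2$. Statement 2 implies 1, because $u(\cdot,v)$ is parallel and single valued along every closed geodesic in the direction $v$. Statement 4 implies 1 by Lemma \ref{backlund}.

Finally, let $\nabla$ be transparent and let $u$ be the frame of Proposition \ref{rational}. Choose a finite Blaschke product $\beta$, with zeros only in $\Sigma(\nabla)$, such that $\beta u$ has no poles in $\D$. Then $\beta u$ is a rational frame with determinant $\beta^n$, and Lemma \ref{factorise} gives statement 4.
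\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
The set $\Sigma(\nabla)$ is finite by Proposition \ref{rational}. The parameters used in the preceding proof are zeros of $\beta$, so they lie in $\Sigma(\nabla)$. A trivial connection clearly has empty singular set. This proves the first part.

If $\Sigma(\nabla)\subseteq\{0\}$, the frame of Proposition \ref{rational} has poles only at $0$ and $\infty$. It is then a Laurent polynomial in $\zeta=v^2$, and so a polynomial in $v$ and $\bar v$ on the circle. Conversely, a solution that is polynomial in $v$ and $\bar v$ extends to a Laurent polynomial $u(v)$ on $\C\setminus\{0\}$. The identities $L_{v^2}u(v)=0$ and $u(1/\bar v)^*u(v)=I$ extend with it. They show that $E_\zeta$ is trivial for $0<|\zeta|<1$.

If $\nabla$ is not trivial, choose $\zeta_0\in\Sigma(\nabla)$. By Proposition \ref{rational}, $E_{\zeta_0}$ has a non-zero holomorphic section with a zero. It lies in a holomorphic line subbundle of degree at least one, and (\ref{chernweil}) gives the third part.

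For the last assertion let $\zeta_1,\ldots,\zeta_m$ be distinct points of $\D$. Starting from the trivial connection, apply Example \ref{soliton} at each of them in turn. By Lemma \ref{backlund}, the step at $\zeta_j$ preserves transparency and does not change the isomorphism class of $E_\zeta$ for $\zeta\neq\zeta_j$. So every step can be carried out, and it adds exactly the point $\zeta_j$ to the singular set.
\end{proof}

\begin{remark}
The holomorphic subbundles of a real analytic connection are real analytic, since they are locally spanned by solutions of an elliptic system with analytic coefficients. Theorem \ref{main} therefore shows that every smooth transparent connection on $T$ is gauge equivalent to a real analytic one.
\end{remark}

\section{Rigidity on closed flat manifolds}

A unitary connection on a closed Riemannian manifold is transparent if its holonomy along every closed geodesic is the identity. Part 3 of Theorem \ref{singular} yields, in zero curvature and in every dimension, an analogue of Paternain's local uniqueness theorem \cite[Theorem A]{pat1}.

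\begin{theorem}\label{flat}
Let $M$ be a closed connected flat manifold. There is $\varepsilon_M>0$ such that every transparent unitary connection over $M$, of any rank, whose curvature satisfies $\|F\|_\infty<\varepsilon_M$ is trivial. If $M=\R^d/\Lambda$ and $\lambda_1,\ldots,\lambda_d$ is a $\Z$-basis of $\Lambda$, it suffices that $|F(\lambda_i,\lambda_j)|<2\pi$ everywhere for all $i,j$.
\end{theorem}

\begin{proof}
Let $M=\R^d/\Lambda$. The connection restricts to a transparent connection on each translate of the two-torus spanned by $\lambda_i$ and $\lambda_j$, for $i\neq j$. The integral of the norm of the curvature over this torus is less than $2\pi$, so the restriction is trivial by Theorem \ref{singular}. Hence $F(\lambda_i,\lambda_j)=0$ everywhere, and the connection is flat.

A general $M$ is finitely covered by a flat torus, by Bieberbach's theorem. The pullback of a transparent connection to this cover is transparent. So the connection is again flat if its curvature is small enough, in terms of $M$ alone.

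In either case, every non-trivial free homotopy class of loops in $M$ contains a closed geodesic. A flat transparent connection therefore has trivial holonomy.
\end{proof}

\begin{remark}
Some bound on the curvature is necessary in every dimension $d\geq2$. A surjective homomorphism from a $d$-torus to a two-torus maps closed geodesics to closed geodesics or to points. It therefore pulls the non-flat transparent connections of Theorem \ref{singular} back to non-flat transparent connections.
\end{remark}

\section{Perspectives}

We close with three matters that the paper leaves unresolved. First, on tori of dimension at least three we have proved only Theorem \ref{flat}, and not a classification. The proof of Lemma \ref{average} uses closed geodesics that follow a given direction while sweeping out a bounded area, and in higher dimensions most directions have no such approximations. Second, we have described the connections whose holonomy along closed geodesics is that of the trivial connection. The same question for an arbitrary flat connection, or in the presence of a Higgs field, would need a normal form that allows for resonances. Third, we do not claim that the constant $2\pi$ in Theorem \ref{singular} is optimal, and it would be of interest to find the least total curvature of a non-trivial transparent connection.

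\end{document}
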